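\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ext}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{An $n$-point Boundary Harnack Principle on the Sierpi\'nski carpet
and the conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the constant in the Boundary Harnack Principle for
$\Delta^{\alpha/2}$ on the Sierpi\'nski carpet drops to
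$1+C\exp(-cn^{1/d_c}/\log^2n)$ when the two functions are normalized at
$n$ suitable points instead of one. Here $d_c$ is the Ahlfors regular
conformal dimension of the carpet. The result holds for all
$\alpha\in(0,2)$, uniformly in all open sets and all scales. The power
$n^{1/d_c}$ is optimal up to logarithmic factors.
\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
Pour deux fonctions $\alpha$-harmoniques positives qui co\"{\i}ncident en
$n$ points bien choisis d'un ouvert quelconque du tapis de Sierpi\'nski, la
constante de Harnack au bord est $1+\exp(-n^{1/d_c+o(1)})$, o\`u $d_c$
d\'esigne la dimension conforme. Cet exposant est optimal.

\section{Introduction}

The Brownian motion of Barlow and Bass \cite{BB1,BB2} gives, by
subordination, the fractional powers $\Delta^{\alpha/2}$, $0<\alpha<2$, of
the Laplacian on the Sierpi\'nski carpet. Building on \cite{B} and
\cite{BSS}, St\'os \cite{St} proved the Boundary Harnack Principle for
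these operators. It says that two positive $\alpha$-harmonic functions which
vanish on the same part of the exterior, and agree at one reference point,
are comparable up to the boundary. His theorem covers finite unions of
cells and $\alpha<2(d-1)/d_w\approx0.85$.

Both restrictions were removed by Bogdan, Kumagai and Kwa\'snicki
\cite{BKK}, whose constant is uniform in the open set and the scale. Cao and
Chen \cite{CC} extended this to a large class of jump processes. Juszczyszyn
and Kwa\'snicki \cite{JK} obtained boundary limits of quotients. On a ball
of fixed size, all these results determine the quotient only up to a fixed
factor.

We ask how close to $1$ the quotient can be forced, on the whole ball, by
using $n$ reference points. The answer is
$\exp(-n^{1/d_c}(\log n)^{O(1)})$. Theorem \ref{main} gives the upper bound
for every open set and every $\alpha$. Theorem \ref{sharp} gives the lower
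bound, already for a single cell. The exponent does not depend on $\alpha$.
It is governed neither by the Hausdorff dimension $d$ nor by the walk
dimension $d_w$, but by the conformal dimension $d_c<d$.

The closest quantitative results we know are Euclidean. Bebendorf and
Hackbusch \cite{BH} obtained low rank approximations of Green functions by
iterating the Caccioppoli and Poincar\'e inequalities. Karkulik and Melenk
\cite{KM} did this for discretizations of the fractional Laplacian, using
the extension of \cite{CS}. These are norm estimates, whereas we need
pointwise relative errors at an arbitrary boundary. We use their iteration,
together with a comparison of Gram determinants in the manner of
\cite{CM,Li}, and the theorem of \cite{BKK}. The conformal dimension enters
through the modulus estimates of Bourdon and Kleiner \cite{BK}. The lower
bound rests on Fomin's identity \cite{Fo} and on reflection positivity (cf.\
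\cite{FL}).

\section{Preliminaries}

Let $F_\infty\sub[0,1]^2$ be the standard Sierpi\'nski carpet and
$F=\bigcup_n3^nF_\infty$. Put $d=\log8/\log3$ and let $\mu$ be the
$d$-dimensional Hausdorff measure on $F$. Balls $B(x,r)$ are Euclidean balls
intersected with $F$. A {\it cell of level} $j$ is a subset of $F$ of the
form $3^{-j}(F_\infty+v)$, $v\in\mathbb Z^2$. A family of cells is {\it
linked} if any two of them are joined by a sequence from the family in which
consecutive cells share a segment. The cells of one level containing a given
point are linked. Positive constants $c,C$ depend only on $\alpha$ and may
change from line to line.

{\it The diffusion.} Let $Z$ be the Brownian motion on $F$ and $L=-\Delta$.
Let $(\cE,\cF)$ be its Dirichlet form and $\Gamma$ its energy measure. The
transition density $q$ is continuous, symmetric, and invariant under the
reflection $\theta$ in the diagonal. By \cite{BB1,BB2} we have $d_w>2$,
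\begin{equation}\label{hk}
 q(t,x,z)\le Ct^{-d/d_w}\exp\big(-c(|x-z|^{d_w}/t)^{1/(d_w-1)}\big),
\end{equation}
and a lower bound of the same form holds. For some $\kappa\in(0,d_w-d)$,
\begin{equation}\label{hol}
 |q(t,x,z)-q(t,x',z)|\le Ct^{-d/d_w}\big(|x-x'|t^{-1/d_w}\big)^\kappa .
\end{equation}
The heat kernel bounds imply the Faber--Krahn, Poincar\'e and cutoff Sobolev
inequalities \cite{BBK,GHL}. The first states that
$\|f\|_2^2\le Cr^{d_w}\cE(f,f)$ if $f\in\cF$ vanishes off a ball of radius
$r$. We use the other two in the following combined form. There is
$\Lambda\ge2$ such that each ball $B$ of radius $r$ has a continuous cutoff
$\phi_B\in\cF$, supported in $2B$, with $\ind_B\le\phi_B\le1$,
$\cE(\phi_B,\phi_B)\le Cr^{d-d_w}$ and
\begin{equation}\label{cs}
 \int f^2d\Gamma(\phi_B)\le C\,\Gamma(f)(\Lambda B)+Cr^{d-d_w}(f_{2B})^2,
 \qquad f\in\cF .
\end{equation}
Here $f_{2B}$ is the mean of $f$ on $2B$.

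{\it The stable process.} Fix $\alpha\in(0,2)$ and put $s=\alpha/2$,
$\beta=sd_w$. Let $X$ be the subordinate process, with generator $-L^s$ and
Dirichlet form $\cE^\alpha$. Its jump kernel is
\begin{equation}\label{J}
 J(x,z)=c\int_0^\infty q(t,x,z)\frac{dt}{t^{1+s}}
 =c'\int_0^\infty\lambda^sR_\lambda(x,z)\,d\lambda\asymp|x-z|^{-d-\beta},
\end{equation}
where $R_\lambda(x,z)=\int_0^\infty e^{-\lambda t}q(t,x,z)dt$. Write
$\tau_V$ for the exit time of $X$ from $V$ and $G_V$ for the Green operator.
The density of $X_t$ is at most $Ct^{-d/\beta}$, and
$P^x[\tau_{B(x,r)}\le t]\le Ctr^{-\beta}$ and
$E^x\tau_{B(x,r)}\le Cr^\beta$; see \cite{BSS,CK}. The Ikeda--Watanabe
formula says that $E^xf(X_{\tau_V})=G_VJf(x)$ for $x\in V$, if $f$ is
supported away from $\overline V$.

A function $u$ is {\it regular $\alpha$-harmonic} in $V$ if
$u(x)=E^xu(X_{\tau_V})$ on $V$. We quote the Boundary Harnack Principle from
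\cite[Section 3 and Example 5.7]{BKK}; see also \cite{JK}.

\begin{lem}\label{bkk}
Let $0<a_1<a_2<a_3<a_4$, $Q\in F$, $r>0$, and let $D\sub F$ be open. Suppose
$u\ge0$ is regular $\alpha$-harmonic in $D\cap B(Q,a_4r)$ and vanishes on
$B(Q,a_4r)\setminus D$. Then
\[
 u(x)\asymp E^x\tau_{D\cap B(Q,a_2r)}\int_{B(Q,a_3r)^c}u(z)J(Q,z)\,d\mu(z),
 \qquad x\in D\cap B(Q,a_1r),
\]
with constants depending only on $\alpha$ and the $a_i$.
\end{lem}

{\it The conformal dimension.} The number $d_c$ is the infimum of the
dimensions of Ahlfors regular metrics on $F_\infty$ that are
quasisymmetrically equivalent to the Euclidean one. One has $1<d_c<d$, and
numerically $d_c\approx1.8$; see \cite{KL,Kw}. From now on
\[
 p=d_c,\qquad p'=p/(p-1)>2 .
\]
A {\it weight of level} $m$ is a function $\rho\ge0$ on the cells of level
$m$. For $E\sub F$ put
\[
 \ell_\rho(E)=\sum_{T\cap E\ne\emptyset}\rho(T),\qquad
 \|\rho\|_E=\Big(\sum_{T\cap E\ne\emptyset}\rho(T)^p\Big)^{1/p}.
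\]
A {\it crossing} is a curve in $F_\infty$ joining its left and right sides.
A weight carried by the cells of $F_\infty$ is {\it admissible} if
$\ell_\rho(\gamma)\ge1$ for all crossings $\gamma$. Let $\rho_m$ be the
unique admissible weight of level $m$ with least $\ell^p$ norm. The carpet
has the combinatorial Loewner property \cite[Theorem 4.1]{BK}, and its
exponent is $d_c$ (\cite[Section 3]{BK} and \cite{Ca}). In particular
\begin{equation}\label{mod}
 c\le\|\rho_m\|_p\le C,\qquad m\ge0 .
\end{equation}
This is the only property of $d_c$ that we need.

\section{Boundary Harnack Principle}

Let $\cH(D,Q,r)$ be the class of functions $u\colon F\to[0,\infty)$ which
are positive and regular $\alpha$-harmonic in $D\cap B(Q,2r)$ and vanish on
$B(Q,2r)\setminus D$.

\begin{thm}[$n$-point Boundary Harnack Principle]\label{main}
Let $\alpha\in(0,2)$. Let $D\sub F$ be open, $Q\in F$, $r>0$ and
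$A_1\in D\cap B(Q,r)$. There are points $A_2,A_3,\ldots\in D\cap B(Q,r)$
with the following property. If $n\ge2$ and $u,v\in\cH(D,Q,r)$ satisfy
$u(A_i)=v(A_i)$ for $i=1,\dots,n$, then
\[
 \Big|\frac{u(x)}{v(x)}-1\Big|\le C\exp\Big(-\frac{c\,n^{1/d_c}}{\log^2n}\Big),
 \qquad x\in D\cap B(Q,r).
\]
The constants $c$ and $C$ depend only on $\alpha$.
\end{thm}

We begin with three geometric lemmas. Their purpose is to build $k$ layers
around $B(Q,r)$ out of only about $k^p$ balls. Balls of equal size would
require about $k^d$.

\begin{lem}\label{net}
{\rm(a)} Let $E$ be the union of a linked family of at most $20$ cells of
level $j\le m$, and let $\rho$ be a weight of level $m$. There is a path
connected set $\Sigma\sub E$ with $\ell_\rho(\Sigma)\le C\|\rho\|_E$ which
contains a horizontal and a vertical crossing of each of these cells.

{\rm(b)} Let $z\in F$ and $3^{-m}\le r\le1$. There is a weight $\rho_{z,r}$
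of level $m$, carried by the cells meeting $B(z,2r)$, with
$\|\rho_{z,r}\|_p\le C$. It gives length at least $1$ to every curve from
$B(z,r)$ to $B(z,2r)^c$.
\end{lem}

\begin{proof}
(a) Consider the eight similarities of $F_\infty$ onto each cell of the
family. For a cell $T'\sub F_\infty$ of level $m-j$, let $\tilde\rho(T')$ be
the sum of $\ell_\rho$ over the images of $T'$. Then
$\|\tilde\rho\|_p\le C\|\rho\|_E$. By the lower bound in (\ref{mod}), some
crossing $\gamma$ has $\ell_{\tilde\rho}(\gamma)\le C\|\rho\|_E$. Let
$\Sigma$ be the union of the images of $\gamma$. Within a cell, horizontal
and vertical crossings meet. In adjacent cells, the pieces of $\Sigma$ are
mirror images and touch the common side. So $\Sigma$ is path connected.

(b) If $r\le30\cdot3^{-m}$, give weight $1$ to each cell meeting $B(z,2r)$.
Otherwise take $j$ with $r/30<3^{-j}\le r/10$. Add up the images of
$\rho_{m-j}$ under all similarities of $F_\infty$ onto cells of level $j$
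contained in $B(z,2r)$. A curve as in the statement traverses a row or a
column of the grid of level $j$ inside $B(z,3r/2)$. Folding this piece onto
one cell by reflections gives a crossing, up to a symmetry.
\end{proof}

The next lemma is a H\"older estimate proved by hole filling. Related
estimates for $p$-harmonic functions appear in \cite{MS}.

\begin{lem}\label{decay}
For $z\in F_\infty$ and $3^{-m}\le r\le R\le2$ we have
$\|\rho_m\|_{B(z,r)}\le C(r/R)^c\|\rho_m\|_{B(z,R)}$. In particular
$\max\rho_m\le C3^{-cm}$.
\end{lem}

\begin{proof}
Write $\rho=\rho_m$ and $I(r)=\|\rho\|^p_{B(z,r)}$. Let $b=3^{-j}$ with
$50\cdot3^{-m}\le b\le1/3$. Choose a vertex $v$ of a cell of level $j$ in
$F_\infty$ with $|z-v|_\infty\le b/2$. Let $E$ be the union of the cells of
level $j+1$ of $F_\infty$ lying in the ring $\{2b/3\le|x-v|_\infty\le b\}$.
Each cell of level $j$ in $F_\infty$ containing $v$ contributes five of
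them, and they form a linked family. Take $\Sigma\sub E$ from Lemma
\ref{net}(a) and put $l=\ell_\rho(\Sigma)$. The cells of level $m$ meeting
$B(z,b/50)$ lie in the box $K=\{|x-v|_\infty<2b/3\}$, so they miss $E$.
Hence
\[
 l^p\le C\big(I(3b)-I(b/50)\big).
\]
The set $\Sigma$ runs along the whole ring, except where the ring passes
through a hole or leaves the unit square. Therefore every curve in
$F_\infty$ from $K$ to $\{|x-v|_\infty>b\}$ meets $\Sigma$. Also, $\Sigma$
meets each vertical side of $F_\infty$ that meets $\{|x-v|_\infty\le b\}$.
So if a crossing $\gamma$ meets $K$, then $(\gamma\setminus K)\cup\Sigma$
contains a crossing.

Let $\rho^0$ be $\rho$ set to zero on the cells meeting $B(z,b/50)$. If a
crossing $\gamma$ meets one of these cells, then
$\ell_{\rho^0}(\gamma)\ge1-l$ and $\gamma$ meets $B(z,b/20)$. Thus
$\rho^0+l\rho_{z,b/20}$, restricted to $F_\infty$, is admissible. It equals
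$\rho$ on the cells missing $B(z,b/10)$. By minimality,
\[
 I(b/50)\le C\big(I(b/10)-I(b/50)\big)+Cl^p\le C\big(I(3b)-I(b/50)\big).
\]
So $I(b/50)\le\frac C{C+1}I(3b)$, and we iterate.
\end{proof}

\begin{lem}\label{layers}
Let $Q\in F$, $r>0$ and $k\ge2$. There are Borel sets
$B(Q,1.4r)\sub\Omega_0\sub\dots\sub\Omega_{k+1}\sub B(Q,1.5r)$, continuous
functions $\phi_0,\dots,\phi_k\in\cF$, and families of balls
$\cB_0,\dots,\cB_k$ such that:
\begin{itemize}
\item[(i)] there are at most $Ck^p\log k$ balls in all, their radii lie in
$[rk^{-C},r]$, and the balls $\Lambda B$ have overlap at most $C$;
\item[(ii)] $\Lambda B\sub\Omega_{j+1}\setminus\Omega_j$ for $B\in\cB_j$;
\item[(iii)] $\ind_{\Omega_j}\le\phi_j\le\ind_{\Omega_{j+1}}$ and
$\Gamma(\phi_j)\le\sum_{B\in\cB_j}\Gamma(\phi_B)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m=\lceil C_1\log k\rceil$ with $C_1$ large, and $\rho=\rho_m$. Define
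$h$ on $F_\infty$ as follows. On the left side $h=0$. Elsewhere
$h(x)=1\wedge\inf\ell_\rho(\gamma)$, the infimum being over curves in
$F_\infty$ from the left side to $x$. Then $h=1$ on the right side. By
uniqueness of $\rho$, the function $h$ is symmetric under the reflection
exchanging top and bottom. Moreover $|h(x)-h(x')|\le\ell_\rho(\gamma)$ for
any curve $\gamma\sub F_\infty$ from $x$ to $x'$.

Let $S\sub F_\infty$ be a cell of level $j\le m$ and $x\in S$. Choose cells
$S=S_j\supseteq\dots\supseteq S_m\ni x$ of successive levels. For $i<m$
apply Lemma \ref{net}(a) to the eight subcells of $S_i$, and for $i=m$ take
$S_m$ itself. Consecutive sets obtained in this way meet, and the first one
does not depend on $x$. By Lemma \ref{decay},
$\sum_i\|\rho\|_{S_i}\le C\|\rho\|_{B(x,2\cdot3^{-j})}$. Summing over $S$,
and using Lemma \ref{decay} again, we get
\begin{equation}\label{osc}
 \sum_{S\text{ of level }j}(\osc_Sh)^p\le C\quad(0\le j\le m),\qquad
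 \max_{S\text{ of level }m}\osc_Sh\le C3^{-cm}.
\end{equation}

Let $b\in(r/3000,r/1000]$ be a power of $3$. On each cell $b(F_\infty+v)$ set
\[
 H(b(x+v))=b\big((h(x),h(\theta x))+v\big).
\]
These definitions agree on common sides, and $|H(x)-x|\le2b$. Put
$g=|H-Q|$, $\delta=r/(100(k+1))$ and
\[
 R(x)=\sup\{t\le b:\ \osc_{B(x,t)}g\le\delta\}.
\]
The function $R$ is $1$-Lipschitz. By (\ref{osc}), $R\ge3^{-m}b$ if $C_1$ is
large. By Vitali's lemma, cover $B(Q,1.5r)$ by balls
$B=B(z_B,R(z_B)/2\Lambda)$, centred in it, with the $B/5$ disjoint. If two
balls $\Lambda B$ meet, their radii differ at most by a factor $3$. This
gives bounded overlap.

Boundedly many balls have $R(z_B)=b$. Suppose
$3^{-i-1}b\le R(z_B)<3^{-i}b$. Then $\osc g>\delta/3$ on one of the cells of
side $3^{-i}b$ touching a cell of that size which contains $z_B$. By
(\ref{osc}) there are at most $Ck^p$ such cells for each $i<m$, and each
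serves boundedly many balls. This proves (i).

Finally put $t_j=1.42r+4j\delta$, $\Omega_j=\{g<t_j\}$,
\[
 \cB_j=\{B:\ t_j+\delta\le g(z_B)<t_j+3\delta\},\qquad
 \phi_j=\max\{\phi_B:\ g(z_B)<t_j+3\delta\}.
\]
Since $|g-g(z_B)|\le\delta$ on $\Lambda B$, we have (ii) and
$\phi_j\le\ind_{\Omega_{j+1}}$. Also $\phi_j=1$ on an open set containing
$\{g<t_j+2\delta\}$. This set contains the support of each $\phi_B$ with
$g(z_B)<t_j+\delta$. So (iii) follows from strong locality.
\end{proof}

All our estimates are invariant under dilations, so for the rest of this
section we measure lengths in units of $r$. Put
\[
 B_i=B(Q,1+i/10),\qquad \ext(x)=E^x\tau_{D\cap B_1},\qquad
 \|u\|=\int\frac{u(z)\,d\mu(z)}{(1+|z-Q|)^{d+\beta}} .
\]
Let $u\ge0$ be regular $\alpha$-harmonic in $D\cap B_9$ and vanish on
$B_9\setminus D$. Lemma \ref{bkk} first bounds $u$ on $B_8$ by an integral
over $B_8^c$, and then gives
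\begin{equation}\label{fact}
 u\le C\|u\|\ \text{ on }B_8,\qquad u\asymp\|u\|\,\ext\ \text{ on }D\cap B_0 .
\end{equation}

Let $U=D\cap B_{10}$. We call $w$ {\it nice} if $w(x)=E^xf(X_{\tau_U})$ on
$F$, where $f\in\cF$ is continuous with compact support disjoint from
$\overline{B_9}$. Such a $w$ is bounded, has bounded support, and vanishes
on $B_9\setminus D$. It has finite energy and is $\cE^\alpha$-orthogonal to
all functions of finite energy that vanish quasi-everywhere off $U$
\cite[Theorem 4.6.5]{FOT}. We say that $w$ is {\it of size} $M$ if
$|w|\le\bar u$ for some nice $\bar u\ge0$ with $\|\bar u\|\le M$.

For $y>0$ we consider the extension \cite{CS,ST}
\begin{equation}\label{W}
 W(x,y)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4t}\,e^{-tL}w(x)\,
 \frac{dt}{t^{1+s}},
\end{equation}
which is an average of the functions $e^{-tL}w$. We write $W'=\partial_yW$,
and introduce on $F\times(0,\infty)$ the measure
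\[
 de_w=y^{1-2s}\big[(W^2+W'^2)\,d\mu+d\Gamma(W(\cdot,y))\big]dy .
\]

\begin{lem}\label{cacc}
Let $w$ be nice and of size $M$.

{\rm(a)} For $x\in B_5$, the function $W(x,\cdot)$ is analytic in
$|\arg y|<\pi/8$, and $|W(x,y)|\le CM(1+|y|)^2$ there.

{\rm(b)} Let $\phi\in\cF$ be continuous with $0\le\phi\le\ind_{B_5}$. Let
$\chi$ be a compactly supported Lipschitz function on $[0,\infty)$, equal to
$1$ near $0$. Then
\[
 \int\chi^2\phi^2de_w\le C\int_0^\infty y^{1-2s}\int
 W^2\big(\chi'^2\phi^2d\mu+\chi^2d\Gamma(\phi)\big)\,dy .
\]
\end{lem}

\begin{proof}
(a) In the sector $\operatorname{Re}y^2\ge|y|^2/2$. The part
$w\ind_{B_8}$ contributes at most $CM$, by (\ref{fact}). The rest
contributes at most $C|y|^{2s}J(|w|\ind_{B_8^c})(x)\le CM|y|^{2s}$.

(b) We have $W=\psi(y\sqrt L)w$, where $\psi(t)=ct^sK_s(t)$ and
$0<\psi\le\psi(0)=1$. Hence $(y^{1-2s}W')'=y^{1-2s}LW$, and
$-y^{1-2s}W'=L^s\psi_1(y\sqrt L)w$, where $\psi_1(t)=ct^{1-s}K_{1-s}(t)$ is
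bounded and continuous on $[0,\infty)$. Integrating by parts, for small
$\eps$,
\[
 \int_\eps^\infty y^{1-2s}\big[\langle W',(\chi^2\phi^2W)'\rangle
 +\cE(W,\chi^2\phi^2W)\big]dy
 =\cE^\alpha\big(\psi_1(\eps\sqrt L)w,\ \phi^2W(\cdot,\eps)\big).
\]
As $\eps\to0$, the first argument on the right tends to $\psi_1(0)w$ in
energy. The second is bounded in energy and tends to $\phi^2w$ in $L^2$. So
the right side tends to $\psi_1(0)\cE^\alpha(w,\phi^2w)$. This is $0$,
because $\phi^2w$ vanishes off $U$. The Leibniz rule and the Cauchy--Schwarz
inequality now give the assertion for the terms $W'^2$ and $\Gamma(W)$. For
the term $W^2$, apply the Faber--Krahn inequality to $\phi W(\cdot,y)$.
\end{proof}

The next lemma turns small energy into a small relative error. It assumes
nothing about $\partial D$.

\begin{lem}\label{small}
There is $\gamma>0$ such that if $w$ is nice and of size $1$, and
$e_w(B_4\times(0,1))\le\eps$, then $|w|\le C\eps^\gamma\ext$ on $D\cap B_0$.
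\end{lem}

\begin{proof}
By (\ref{fact}) we may assume that $\eps$ is small. The exponents $\gamma_i$
below are positive and depend only on $\alpha$. Since $y^{2s-1}$ is
integrable at $0$,
\begin{equation}\label{L2}
 \sup_{0\le y\le1}\|W(\cdot,y)\|_{L^2(B_4)}\le C\sqrt\eps,
 \qquad W(\cdot,0)=w .
\end{equation}

Let $x\in D\cap B_3$ and $V=D\cap B(x,1/10)$. Then
$w(x)=E^xw(X_{t\wedge\tau_V})$. The event $\{t<\tau_V\}$ contributes at most
$Ct^{-d/\beta}\sqrt\eps$. On $\{\tau_V\le t\}$, a nonzero value of $w$ is
seen only if $X$ has left $B(x,1/10)$. Landing in $B_8$ therefore
contributes at most $Ct$. Landing outside $B_8$ also contributes at most
$Ct$, by the L\'evy system formula. Optimizing in $t$,
\begin{equation}\label{sup}
 |w|\le C\eps^{\gamma_1}\quad\text{on }B_3 .
\end{equation}

Let $f=w\ind_{B_3^c}$ and $g=Jf$, and let $W_f$ be given by (\ref{W}) with
$f$ in place of $w$. By (\ref{L2}) and (\ref{sup}),
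$\|W_f(\cdot,y)\|_{L^2(B_4)}\le C\eps^{\gamma_1}$ for $y\le1$. Compare
(\ref{W}) with (\ref{J}) and use $1-e^{-y^2/4t}\le y^2/4t$. For a suitable
constant $c_s$ this gives $|c_sy^{-2s}W_f(\cdot,y)-g|\le Cy^2$ on $B_2$.
Optimizing in $y$, we get $\|g\|_{L^2(B_2)}\le C\eps^{\gamma_2}$. The
geometric mean of (\ref{hk}) and (\ref{hol}) shows that $g$ is
$\kappa/2$-H\"older on $B_2$, with constant $C$. Hence
$|g|\le C\eps^{\gamma_3}$ on $B_1$.

Now take $V=D\cap B_1$ and $x\in D\cap B_0$. By the Ikeda--Watanabe formula,
\begin{align*}
 |w(x)|&=\big|E^x[w(X_{\tau_V});X_{\tau_V}\in B_3]+G_Vg(x)\big|\\
 &\le C\eps^{\gamma_1}P^x[X_{\tau_V}\notin B_1]+C\eps^{\gamma_3}\ext(x).
\end{align*}
The last probability is at most $C\ext(x)$, by Lemma \ref{bkk} with
$a_4=1.1$.
\end{proof}

The main step is a determinant form of the principle. For $n=2$ it is the
usual inequality $u(x)v(z)\le Cu(z)v(x)$.

\begin{lem}\label{det}
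Let $n\ge2$, $u_1,\dots,u_n\in\cH(D,Q,r)$ and
$x_1,\dots,x_n\in D\cap B(Q,r)$. Then
\[
 \big|\det(u_i(x_j))\big|\le C^n\exp\Big(-\frac{c\,n^{1+1/p}}{\log^2n}\Big)
 \prod_{i=1}^nu_i(x_i).
\]
\end{lem}

\begin{proof}
For bounded $n$ this follows from (\ref{fact}), so let $n$ be large. We may
approximate $u_i\ind_{B_{10}^c}$, in $L^1$ of the exit distributions from
$U$ started at $x_1,\dots,x_n$, by nonnegative functions $f$ as in the
definition of nice functions. So we may assume that each $u_i$ is nice, and
that $\|u_i\|=1$. For $\xi\in\R^n$ put $w_\xi=\sum\xi_iu_i$. This function
is of size $n|\xi|$.

Let $k=\lfloor c_0(n/\log^2n)^{1/p}\rfloor$ with $c_0$ small, and apply
Lemma \ref{layers}. Define quadratic forms on $\R^n$ by
\[
 e_j(\xi)=e_{w_\xi}\big(\Omega_j\times(0,j+1)\big),\qquad j=0,\dots,k .
\]
Let $\chi_j$ equal $1$ on $[0,j+1]$, vanish on $[j+2,\infty)$, and be linear
in between. Lemma \ref{cacc} with $\phi_k$ and $\chi_k$ gives
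$e_k(\xi)\le n^C|\xi|^2$.

{\sc Step 1.} Let $j<k$. Write $m_B(y)$ for the mean of $W(\cdot,y)$ on
$2B$. Use Lemma \ref{cacc}(b) with $\phi_j$ and $\chi_j$, then (\ref{cs})
and Lemma \ref{layers}. We obtain
\begin{equation}\label{step}
 e_j\le C(e_{j+1}-e_j)+k^C\sum_{B\in\cB_j}\int_0^{j+2}y^{1-2s}m_B(y)^2dy .
\end{equation}
Let $y_0=k^{-b}$, with $b$ a large constant. Since $|1-2s|<1$,
\[
 \int_0^{y_0}y^{1-2s}m_B^2\,dy\le Cm_B(y_0)^2
 +Cy_0^2\int_0^{y_0}y^{1-2s}m_B'^2\,dy .
\]
Also $m_B'^2\le k^C\int_{2B}W'^2d\mu$. So for large $b$ the derivative terms
contribute at most $e_{j+1}-e_j$ to (\ref{step}).

Cover $[y_0,k+2]$ by $O(\log k)$ intervals $[y_l,10y_l/9]$, with
$y_0\le y_l\le k+2$. For each $B\in\cB_j$ and each $l$, require that $m_B$
vanish to order $k$ at $y_l$. These conditions define a subspace
$V_j\sub\R^n$ of codimension $\nu_j\le Ck\log k\cdot\#\cB_j$. The disc
$|y-y_l|<y_l/3$ lies in the sector of Lemma \ref{cacc}(a). By the Schwarz
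lemma, $|m_B|\le Cnk^23^{-k}|\xi|$ on $[y_0,k+2]$ when $\xi\in V_j$. Thus,
with $\eta=n^C9^{-k}$ and a constant $C_1\ge1$,
\[
 e_j(\xi)\le C_1\big(e_{j+1}(\xi)-e_j(\xi)\big)+\eta|\xi|^2,\qquad\xi\in V_j .
\]

{\sc Step 2.} Put $f_j(\xi)=e_j(\xi)+2^j\eta|\xi|^2$ and
$\vartheta=\max(\frac34,\frac{C_1}{C_1+1})$. These forms are positive
definite, $f_j\le f_{j+1}$ on $\R^n$, and $f_j\le\vartheta f_{j+1}$ on
$V_j$. By the minimax principle,
$\det f_j\le\vartheta^{\,n-\nu_j}\det f_{j+1}$. For small $c_0$ we have
$\sum_j\nu_j\le Ck^{p+1}\log^2k\le nk/2$. Since $f_k\le n^C|\xi|^2$,
\[
 \det f_0\le\vartheta^{nk/2}n^{Cn}.
\]

{\sc Step 3.} Define the matrix $T$ by $(T\xi)_j=w_\xi(x_j)/\ext(x_j)$.
Lemma \ref{small}, applied to $w_\xi/n$, gives
$|T\xi|\le Cn^2f_0(\xi)^\gamma$ for $|\xi|=1$. Use Hadamard's inequality in
an orthonormal eigenbasis of $f_0$:
\[
 |\det T|\le(Cn^2)^n(\det f_0)^\gamma\le e^{-cnk}.
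\]
Finally, $\ext(x_i)\le Cu_i(x_i)$ by (\ref{fact}), and
$k\ge cn^{1/p}/\log^2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the points greedily, as in Gaussian elimination with complete
pivoting. Suppose $A_1,\dots,A_n$ are chosen. Let $\eps_n$ be the supremum
of $|u(x)/v(x)-1|$ over $x\in D\cap B(Q,r)$ and over all
$u,v\in\cH(D,Q,r)$ that agree at these points. By (\ref{fact}), any such
$u,v$ are comparable on $D\cap B(Q,r)$. So
$C\ge\eps_1\ge\eps_2\ge\cdots$. If $\eps_n=0$, choose the remaining points
arbitrarily. Otherwise pick $u_{n+1},v_{n+1}$ agreeing at $A_1,\dots,A_n$,
and a point $A_{n+1}$, such that
\[
 |u_{n+1}(A_{n+1})-v_{n+1}(A_{n+1})|\ge\tfrac12\eps_n\,v_{n+1}(A_{n+1}).
\]
Take any $v_1\in\cH(D,Q,r)$. Put $w_1=v_1$ and $w_i=u_i-v_i$ for $i\ge2$.
The matrix $(w_i(A_j))_{i,j\le n+1}$ is triangular, so
\[
 |\det(w_i(A_j))|\ge(\eps_n/2)^n\prod_{i=1}^{n+1}v_i(A_i).
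\]
By multilinearity this determinant is a signed sum of $2^n$ determinants
covered by Lemma \ref{det}. As $u_i(A_i)\le Cv_i(A_i)$, we get
$\eps_n^n\le C^n\exp(-cn^{1+1/p}/\log^2n)$, which is the assertion.
\end{proof}

\section{Optimality of the exponent}

In this section $D$ is the interior, relative to $F$, of the cell
$F_\infty+(3,0)$. We take $Q=(3,0)\in\partial D$ and $r=3/2$. Then
$D\sub B(Q,r)$, while the mirror image $\theta D$ misses $B(Q,2r)$.

\begin{thm}\label{sharp}
Let $\alpha\in(0,2)$ and $n\ge2$. For any $A_1,\dots,A_n\in D$ there are
$u,v\in\cH(D,Q,r)$ which agree at these points and satisfy
\[
 \sup_D\Big|\frac uv-1\Big|\ge\exp\big(-Cn^{1/d_c}\log^2n\big).
\]
\end{thm}

We shall find about $k^{p-1}$ disjoint corridors from $D$ to $\theta D$. The
integral over $\lambda$ in (\ref{J}) then supplies $k$ independent modes for
each corridor.

Since $d<d_w$, the kernel $R_\lambda$ is bounded and continuous. If $T_z$ is
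the hitting time of $z$ by $Z$, then
$E^xe^{-\lambda T_z}=R_\lambda(x,z)/R_\lambda(z,z)$; see
\cite[Section 3.6]{MR}. Let $Z^\lambda$ denote $Z$ killed at rate $\lambda$.

\begin{lem}\label{hit}
{\rm(a)} Let $\lambda\in[1,2]$ and $\rho\le1$. The probability that
$Z^\lambda$, started at $x$, fails to hit $z$ before leaving $B(x,\rho)$ is
at most $C(|x-z|/\rho)^{\kappa/2}$.

{\rm(b)} For $\lambda>0$, the kernel $R_\lambda(x,\theta z)$ is positive
semidefinite on the part of $F$ below the diagonal.
\end{lem}

\begin{proof}
(a) By (\ref{hol}) and the lower bound for $q(t,z,z)$,
\[
 P^x[T_z>t]\le C(1-E^xe^{-T_z/t})\le C(|x-z|t^{-1/d_w})^\kappa .
\]
The probability of being killed or leaving $B(x,\rho)$ before time $t$ is at
most $Ct\rho^{-d_w}$. Take $t=(|x-z|\rho)^{d_w/2}$.

(b) Let $\omega_x$ be the hitting distribution of the diagonal for
$Z^\lambda$ started at $x$. A path from $x$ to $\theta z$ meets the
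diagonal. Applying the strong Markov property twice, we get
$R_\lambda(x,\theta z)=\iint R_\lambda\,d\omega_x\,d\omega_z$. The kernel
$R_\lambda$ is positive semidefinite.
\end{proof}

\begin{lem}\label{chains}
For $n\ge2$ there are $n$ chains of cells with the following properties.
Each starts with a cell having a side on $[3,4]\times\{0\}$ and ends with a
cell having a side on $\{0\}\times[3,4]$. Consecutive cells share a segment.
All the cells have levels in $[0,C\log n]$, their squares have disjoint
interiors, and there are at most $Cn^{p'}\log n$ of them.
\end{lem}

\begin{proof}
Let $m=\lceil C_1\log n\rceil$. By the minimax theorem there is a random
crossing $\gamma$, with finitely many values, for which
$\pi(T)=P[\gamma\cap T\neq\emptyset]$, on the cells of level $m$ of
$F_\infty$, satisfies $\|\pi\|_{p'}=1/\|\rho_m\|_p$. Since
$\sum\rho_m\pi\ge1$, equality holds in H\"older's inequality, and so
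$\pi=\rho_m^{p-1}/\|\rho_m\|_p^p$. By (\ref{mod}) and Lemma \ref{decay},
$\|\pi\|_{p'}\le C$ and $\max\pi\le C3^{-cm}$.

Consider the seven unit cells in
$[0,4]\times[0,1]\cup[0,1]\times[0,4]$. The images of $\gamma$ under all
similarities onto these cells form a path connected set. It contains a curve
$\gamma'$ from $[3,4]\times\{0\}$ to $\{0\}\times[3,4]$. Put
$\pi'(S)=P[\gamma'\cap S\ne\emptyset]$ for any cell $S$. On level $m$ the
function $\pi'$ obeys the same two bounds as $\pi$. In particular it is at
most $1/n$ there, if $C_1$ is large. Let $S\ni z$ have level $j\in[1,m]$. By
Lemma \ref{net}(b), with $T$ running over cells of level $m$,
\[
 \pi'(S)\le\sum_T\rho_{z,2\cdot3^{-j}}(T)\pi'(T)\le
 C\Big(\sum_{T\cap B(z,4\cdot3^{-j})\ne\emptyset}\pi'(T)^{p'}\Big)^{1/p'}.
\]
So $\sum_S\pi'(S)^{p'}\le C$ on each level $j\le m$.

Start from the seven unit cells, and keep subdividing every cell with
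$\pi'(S)>1/n$. At most $Cn^{p'}$ cells are subdivided on each level, and none
on level $m$. We end with at most $Cn^{p'}\log n$ cells, each with
$\pi'(S)\le1/n$. Those meeting $\gamma'$ form a linked family joining the
two segments. Hence any set of final cells that blocks all chains has
$\sum\pi'(S)\ge1$, and so has at least $n$ elements. Menger's theorem gives
the $n$ chains.
\end{proof}

\begin{lem}\label{fomin}
For $n\ge2$ there are $x_1,\dots,x_n\in D$, at distance at least $n^{-C}$
from $D^c$, such that
\[
 \det\big(R_\lambda(x_i,\theta x_j)\big)\ge\exp(-Cn^{p'}\log^2n),
 \qquad\lambda\in[1,2].
\]
\end{lem}

\begin{proof}
Take the chains from Lemma \ref{chains}. Let $O_i$ be the interior, relative
to the closed quadrant, of the union of the squares of the $i$th chain.
These sets are disjoint. Let $x_i$ be the midpoint of the bottom side of the
first cell, and $z_i$ the midpoint of the left side of the last one. Number
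the chains so that $|x_1|<\dots<|x_n|$. Two curves in the quadrant with
interlaced endpoints on the axes must meet. Hence $|z_1|<\dots<|z_n|$.

{\sc Step 1.} Let $a_i$ be the probability that $Z^\lambda$ from $x_i$ hits
$z_i$ before leaving $O_i$. We claim that
\begin{equation}\label{prod}
 \textstyle\prod_ia_i\ge\exp(-Cn^{p'}\log^2n).
\end{equation}
Call the lower left corner of the middle hole of a cell its {\it anchor}.
Consider moves between the anchors of two cells of equal size with a common
side, or of a cell and one of its eight subcells. Consider also the moves
from $x_i$ to the first anchor and from the last anchor to $z_i$. For cells
of side $b$, each move can be made along grid lines in $F$, by a path of
length at most $Cb$. This path keeps a distance $b/9$ from the part of the
quadrant outside the squares involved. By Lemma \ref{hit}(a), used boundedly
many times, the process performs each move inside $O_i$ with probability at
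least $c$. To pass from a cell to a smaller neighbour, descend to the mirror
image of that neighbour and then cross the common side. To pass to a larger
one, reverse this. So $C\log n$ moves per cell suffice, and (\ref{prod})
follows.

{\sc Step 2.} Let $H_{ij}$ be the probability that $Z^\lambda$ from $x_i$
first hits $Y=\{z_1,\dots,z_n\}$ at $z_j$. We claim that
$\det H\ge\prod a_i$.

Take increasing finite sets $V_l$, containing all $x_i$ and $z_i$, whose
union is dense in $F$. Let $Z^1,\dots,Z^n$ be independent copies of
$Z^\lambda$ started at $x_1,\dots,x_n$ and stopped on $Y$. Let $\omega_i$ be
the sequence of successive distinct points of $V_l$ visited by $Z^i$. It is
a finite state Markov chain with killing, stopped on $Y$. Fomin's identity
\cite[Theorem 6.1]{Fo} states that
\[
 \det H=\sum_\sigma\sgn(\sigma)P[E_\sigma].
\]
Here $E_\sigma$ is the event that each $\omega_i$ ends at $z_{\sigma(i)}$,
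and that $\omega_j$ avoids the loop erasure of $\omega_i$ whenever $i<j$. As
the $O_i$ are disjoint, $P[E_{\rm id}]\ge\prod a_i$. It remains to show that
$P[E_\sigma]\to0$ as $l\to\infty$ if $\sigma\ne{\rm id}$.

Choose $i<j$ with $\sigma(i)>\sigma(j)$. Condition on a path $Z^i$ that ends
at $z_{\sigma(i)}$. It stays at a distance at least $2\rho$ from
$z_{\sigma(j)}$, for some $\rho\in(0,1]$. By Lemma \ref{hit}(a) and the
Markov property, the times when $Z^i$ visits $\bigcup V_l$ are almost surely
dense. So the length $\delta_l$ of the longest step of $\omega_i$ tends to
$0$. If $Z^j$ ends at $z_{\sigma(j)}$, it meets the polygonal line through
the loop erasure of $\omega_i$. It therefore comes within $\delta_l$ of a
point of that loop erasure. From the first such time, it hits that point
before $z_{\sigma(j)}$, except with probability
$C(\delta_l/\rho)^{\kappa/2}$. So the conditional probability of $E_\sigma$
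tends to $0$. Dominated convergence proves the claim.

{\sc Step 3.} By the strong Markov property,
$(R_\lambda(x_i,z_j))=H\cdot(R_\lambda(z_i,z_j))$. The points $z_i$ are
$n^{-C}$-separated. The matrices $(q(t,z_i,z_j))$ are positive semidefinite
for all $t$. If $b$ is a large constant and $n^{-b}\le t\le2n^{-b}$, they
are diagonally dominant and at least $cI$. Hence
$\det(R_\lambda(z_i,z_j))\ge n^{-Cn}$. Finally, Lemma \ref{hit}(b) and the
Cauchy--Schwarz inequality for Gram determinants give
\[
 \det\big(R_\lambda(x_i,z_j)\big)^2\le
 \det\big(R_\lambda(x_i,\theta x_j)\big)\det\big(R_\lambda(\theta z_i,z_j)\big).
\]
The last factor is at most $C^n$, by Hadamard's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By adding points we may assume that $n$ is large. For an integer $\nu$ put
$k=\lceil\nu^{p'-1}\log\nu\rceil$ and $N=\nu k$. Take the least $\nu$ with
$N>2n$. Then $\nu\le k$ and $k\log k\le Cn^{1/p}\log^2n$. Let
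$x_1,\dots,x_\nu$ come from Lemma \ref{fomin}, and put
$M(\lambda)=(R_\lambda(x_a,\theta x_{a'}))_{a,a'\le\nu}$. This matrix is
positive definite, and $\det M(\lambda)\ge\exp(-CN\log k)$ on $[1,2]$.

{\sc Step 1.} For $\xi=(\xi_{a,i})\in\R^N$, where $1\le a\le\nu$ and
$0\le i<k$, let $P_\xi(\lambda)\in\R^\nu$ have coordinates
$\sum_i\xi_{a,i}\lambda^i$. Define
\[
 K(\xi)=\int_1^2\langle P_\xi(\lambda),M(\lambda)P_\xi(\lambda)\rangle\,d\lambda .
\]
The form $K$ is the average, over $t\in[0,1/k]$, of the forms
\[
 \frac1k\sum_{l=0}^{k-1}\langle P_\xi(\lambda_l),M(\lambda_l)P_\xi(\lambda_l)\rangle,
 \qquad\lambda_l=1+\frac lk+t .
\]
By the Vandermonde formula, each of these has determinant
\[
 k^{-N}\prod_{l<l'}(\lambda_{l'}-\lambda_l)^{2\nu}\prod_l\det M(\lambda_l)
 \ge\exp(-CNk\log k).
\]
Since $\log\det$ is concave, the same bound holds for $\det K$. All
eigenvalues of $K$ are at most $e^{Ck}$. So there is a subspace $V\sub\R^N$
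of dimension at least $N/2>n$ such that
\begin{equation}\label{K}
 K(\xi)\ge e^{-Ck\log k}|\xi|^2,\qquad\xi\in V .
\end{equation}

{\sc Step 2.} We need the bound
\begin{equation}\label{dq}
 |\partial_t^iq(t,x,z)|\le C\,i!\,(4/t)^i\,t^{-d/d_w}
 \exp\big(-c(|x-z|^{d_w}/t)^{1/(d_w-1)}\big).
\end{equation}
By the spectral theorem, $q(\cdot,x,z)$ is analytic and bounded by
$Ct^{-d/d_w}$ in the disc of centre $t$ and radius $t/2$. On the real
diameter (\ref{hk}) holds. The two constants theorem extends (\ref{hk}),
with a smaller $c$, to the disc of radius $t/4$. Cauchy's estimate then
gives (\ref{dq}).

Let $t=k^{-b}$, with $b$ a large constant. For $|\xi|=1$ define
\[
 \varphi=\sum_{a,i}\xi_{a,i}\,\partial_t^iq(t,x_a,\cdot),\qquad
 f=G_DL^s\varphi,\qquad w(x)=E^xf(\theta X_{\tau_D}).
\]
These depend linearly on $\xi$. By (\ref{dq}) and
$\|L^s\varphi\|_\infty\le C(\|\varphi\|_\infty+\|L\varphi\|_\infty)$, the
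norms $\|\varphi\|_1$, $\|\varphi\|_\infty$ and $\|L^s\varphi\|_\infty$ are
at most $e^{Ck\log k}$. If $b$ is large, (\ref{dq}) also gives
$|\varphi|\le e^{-k^3}$ off $D$. By Dynkin's formula,
$f=\varphi-E^{\,\cdot}\varphi(X_{\tau_D})$. So $f$ vanishes off $D$ and
$\|f-\varphi\|_\infty\le e^{-k^3}$.

For $\lambda\in[1,2]$ the semigroup property gives
\[
 \langle\varphi,R_\lambda(\varphi\circ\theta)\rangle
 =\sum\xi_{a,i}\xi_{a',i'}\int_0^\infty e^{-\lambda t'}
 (\partial_t^{i+i'}q)(t'+2t,x_a,\theta x_{a'})\,dt' .
\]
Integrate by parts $i+i'$ times. Since $|x_a-\theta x_{a'}|\ge1$, the
boundary terms are $O(e^{-k^3})$ by (\ref{dq}). So is the contribution to
$R_\lambda(x_a,\theta x_{a'})$ of times less than $2t$. Hence
\begin{equation}\label{far}
 \langle f,R_\lambda(f\circ\theta)\rangle
 =e^{2\lambda t}\langle P_\xi(\lambda),M(\lambda)P_\xi(\lambda)\rangle+O(e^{-k^2}).
\end{equation}

{\sc Step 3.} Since $\dim V>n$, we can choose a unit vector $\xi\in V$ with
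$w(A_1)=\dots=w(A_n)=0$. On $D$ we have $w=G_DJ(f\circ\theta)$. By the
symmetry of $G_D$ and (\ref{J}),
\[
 \int_Dw\,L^s\varphi\,d\mu=\langle f,J(f\circ\theta)\rangle
 =c'\int_0^\infty\lambda^s\langle f,R_\lambda(f\circ\theta)\rangle\,d\lambda .
\]
The last integrand is nonnegative, by Lemma \ref{hit}(b). Keep only
$\lambda\in[1,2]$, and use (\ref{far}) and (\ref{K}). The integral is then at
least $e^{-Ck\log k}$. It follows that $\sup_D|w|\ge e^{-Ck\log k}$.

Finally put
\[
 v(x)=2\|f\|_\infty P^x[X_{\tau_D}\in\theta D],\qquad u=v+w .
\]
Then $|w|\le v/2$. So $u$ and $v$ belong to $\cH(D,Q,r)$, and they agree at
$A_1,\dots,A_n$. Since $v\le e^{Ck\log k}$, we conclude that
$\sup_D|u/v-1|\ge e^{-Ck\log k}$.
\end{proof}

\begin{rem*}
The last proof works equally for any $n$ linear conditions on $u-v$. So no
other method of normalization improves the exponent in Theorem \ref{main}.
We have not determined the exact power of the logarithm. Nor do we know
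whether the lower bound holds for every individual choice of $D$, $Q$ and
$r$.
\end{rem*}

\begin{thebibliography}{99}
\small
\bibitem{BB1} M. T. Barlow, R. F. Bass, Transition densities for Brownian
motion on the Sierpi\'nski carpet, Probab. Theory Related Fields 91 (1992),
307--330.
\bibitem{BB2} M. T. Barlow, R. F. Bass, Brownian motion and harmonic analysis
on Sierpinski carpets, Canad. J. Math. 51 (1999), 673--744.
\bibitem{BBK} M. T. Barlow, R. F. Bass, T. Kumagai, Stability of parabolic
Harnack inequalities on metric measure spaces, J. Math. Soc. Japan 58 (2006).
\bibitem{BH} M. Bebendorf, W. Hackbusch, Existence of $\mathcal H$-matrix
approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients, Numer. Math. 95 (2003).
\bibitem{B} K. Bogdan, The boundary Harnack principle for the fractional
Laplacian, Studia Math. 123 (1997).
\bibitem{BKK} K. Bogdan, T. Kumagai, M. Kwa\'snicki, Boundary Harnack
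inequality for Markov processes with jumps, Trans. Amer. Math. Soc. 367
(2015); arXiv:1207.3160.
\bibitem{BSS} K. Bogdan, A. St\'os, P. Sztonyk, Harnack inequality for stable
processes on $d$-sets, Studia Math. 158 (2003).
\bibitem{BK} M. Bourdon, B. Kleiner, Combinatorial modulus, the combinatorial
Loewner property, and Coxeter groups, Groups Geom. Dyn. 7 (2013);
arXiv:1002.1991.
\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the
fractional Laplacian, Comm. Partial Differential Equations 32 (2007).
\bibitem{CC} S. Cao, Z.-Q. Chen, Uniform boundary Harnack principle for
non-local operators on metric measure spaces, arXiv:2410.20719.
\bibitem{Ca} M. Carrasco Piaggio, On the conformal gauge of a compact metric
space, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{CK} Z.-Q. Chen, T. Kumagai, Heat kernel estimates for stable-like
processes on $d$-sets, Stochastic Process. Appl. 108 (2003).
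\bibitem{CM} T. H. Colding, W. P. Minicozzi II, Weyl type bounds for harmonic
functions, Invent. Math. 131 (1998).
\bibitem{Fo} S. Fomin, Loop-erased walks and total positivity, Trans. Amer.
Math. Soc. 353 (2001); arXiv:math/0004083.
\bibitem{FL} R. L. Frank, E. H. Lieb, Inversion positivity and the sharp
Hardy--Littlewood--Sobolev inequality, Calc. Var. Partial Differential
Equations 39 (2010).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and
Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.
\bibitem{GHL} A. Grigor'yan, J. Hu, K.-S. Lau, Generalized capacity, Harnack
inequality and heat kernels of Dirichlet forms on metric measure spaces,
J. Math. Soc. Japan 67 (2015).
\bibitem{JK} T. Juszczyszyn, M. Kwa\'snicki, Martin kernels for Markov
processes with jumps, Potential Anal. 47 (2017); arXiv:1509.05677.
\bibitem{KM} M. Karkulik, J. M. Melenk, $\mathcal H$-matrix approximability
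of inverses of discretizations of the fractional Laplacian, arXiv:1808.04274.
\bibitem{KL} S. Keith, T. Laakso, Conformal Assouad dimension and modulus,
Geom. Funct. Anal. 14 (2004).
\bibitem{Kw} J. Kwapisz, Conformal dimension via $p$-resistance: Sierpi\'nski
carpet, Ann. Acad. Sci. Fenn. Math. 45 (2020), 3--51.
\bibitem{Li} P. Li, Harmonic sections of polynomial growth, Math. Res. Lett.
4 (1997).
\bibitem{MR} M. B. Marcus, J. Rosen, Markov Processes, Gaussian Processes,
and Local Times, Cambridge University Press, 2006.
\bibitem{MS} M. Murugan, R. Shimizu, First-order Sobolev spaces, self-similar
energies and energy measures on the Sierpi\'nski carpet, arXiv:2308.06232.
\bibitem{ST} P. R. Stinga, J. L. Torrea, Extension problem and Harnack's
inequality for some fractional operators, Comm. Partial Differential
Equations 35 (2010).
\bibitem{St} A. St\'os, Boundary Harnack Principle for fractional powers of
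Laplacian on the Sierpi\'nski carpet, Bull. Sci. Math. 130 (2006).
\end{thebibliography}

\end{document}
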